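\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\GA}{G_{\mathfrak{a}}(A)}
\newcommand{\ov}{\overline}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Proj}{\operatorname{Proj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{A counterexample to Itoh's conjecture for normal ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 13A30, 13D40; Secondary 13B22, 13H10}
\keywords{normal ideal, Hilbert coefficients, associated graded rings}

\begin{abstract}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d$ and let $\A$ be a normal $\m$-primary ideal with $e_3^\A(A)=0$. Itoh's conjecture predicts that $\GA$ is Cohen-Macaulay when $A$ is Gorenstein, and the main theorem of arXiv:2205.10615 asserts this for every such $A$. We show that both statements are false for every $d\geq 3$, even when $A$ is regular. We then give a short proof of a corrected statement: $\GA$ is Cohen-Macaulay if and only if $e_i^\A(A)=0$ for $4\leq i\leq d+1$. None of these conditions can be omitted.
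\end{abstract}
\maketitle

\section{Introduction}

\begin{remark}
This work began as an attempt to simplify the proof of \cite[Theorem 1.2]{Pu22}. That cannot be done, because the theorem is false. We give instead a counterexample and a corrected theorem. The counterexample can be checked by hand from \ref{hilb}--\ref{homog} and section three.
\end{remark}

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$. For an $\m$-primary ideal $\A$ put $\GA=\bigoplus_{n\geq 0}\A^n/\A^{n+1}$. Writing $\ell$ for length, we have
\[
\sum_{n\geq 0}\ell(A/\A^{n+1})t^n=\frac{h(t)}{(1-t)^{d+1}}
\]
for a polynomial $h(t)\in\mathbb{Z}[t]$, the \emph{$h$-polynomial} of $\A$. As in \cite{Pu22}, put $e_i^\A(A)=h^{(i)}(1)/i!$ for every $i\geq 0$. For $i\leq d$ these are the usual Hilbert coefficients. We write $\ov{I}$ for the integral closure of an ideal $I$. The ideal $\A$ is \emph{normal} if $\ov{\A^n}=\A^n$ for all $n$, and \emph{asymptotically normal} if this holds for $n\gg 0$.

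The inequalities $e_1^\A(A)\geq 0$ and $e_2^\A(A)\geq 0$ are due to Northcott \cite{Nor} and Narita \cite{Nar}. For analytically unramified $A$, Itoh \cite{It92} proved that the third coefficient of the filtration $\{\ov{\A^n}\}$ is non-negative. His conjecture says that, in a Gorenstein ring, its vanishing forces $\bigoplus_{n}\ov{\A^n}/\ov{\A^{n+1}}$ to be Cohen-Macaulay. He settled the case $\ov{\A}=\m$, and further partial results are in \cite{CPR16}, \cite{KM} and \cite{MORT}. The case of normal ideals is posed in \cite[Question 4.4]{CPR05}. Puthenpurakal \cite[Theorem 1.2]{Pu22} stated the following, without the Gorenstein hypothesis:
\begin{equation}
\text{$\A$ normal and $e_3^\A(A)=0$}\quad\Longrightarrow\quad\text{$\GA$ is Cohen-Macaulay.}\tag{$*$}
\end{equation}
In \cite{Pu24} he stated the same for all integral closure filtrations. Our first result contradicts both statements, and also Itoh's conjecture.

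\begin{theorem}\label{main-ex}
Let $k$ be a field and let $d\geq 3$. Let $A$ be the localization of $k[x,y,z,w_1,\ldots,w_{d-3}]$ at the origin. Put $f=x^4-z^4$ and $g=y^4-z^4$ (in characteristic two, put $f=x^4-xz^3$ and $g=y^4-yz^3$). Then
\[
\A=(x,y,z)(f,g)+(x,y,z)^6+(w_1,\ldots,w_{d-3})
\]
is a normal $\m$-primary ideal with $h$-polynomial
\[
h(t)=50+84t+4t^2+4t^3-t^4 .
\]
We have $e_3^\A(A)=0$, but $\GA$ is not Cohen-Macaulay. Its depth is $d-2$.
\end{theorem}

The step of \cite{Pu22} that fails is identified in Remark \ref{gap}. Our second result says exactly what must be added to $(*)$.

\begin{theorem}\label{main-true}
Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 1$. Suppose $\A$ is $\m$-primary and normal, and that $e_3^\A(A)=0$. Then $\GA$ is Cohen-Macaulay if and only if $e_i^\A(A)=0$ for $4\leq i\leq d+1$.
\end{theorem}

For $d\leq 2$ the extra condition is empty, so $(*)$ holds precisely in these dimensions. The list of conditions cannot be shortened.

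\begin{theorem}\label{main-sharp}
Let $4\leq j\leq d+1$. There is a Cohen-Macaulay local ring $(A,\m)$ of dimension $d$ with a normal $\m$-primary ideal $\A$ such that $e_i^\A(A)=0$ for all $i\geq 3$ other than $j$, and $\GA$ is not Cohen-Macaulay.
\end{theorem}

We use two techniques.

\emph{First technique: sixteen points in the plane.}\\
By the Cayley--Bacharach theorem, the sixteen points $f=g=0$ impose only fifteen conditions on quintics. Our ideal is chosen so that this defect changes $\ell(A/\A)$, while for $d=3$ it changes no $\ell(A/\A^n)$ with $n\geq 2$. The Hilbert polynomial therefore does not detect it. The closest earlier example is the normal ideal $(x^4)+(y^3+z^3)(x,y,z)+(x,y,z)^5$ of Huckaba and Huneke \cite{HH}. Its associated graded ring is not Cohen-Macaulay either, but it has $e_3=1$; see \cite[Example 3.2]{CPR05}.

\emph{Second technique: cohomology of the blow-up.}\\
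Following Itoh \cite{It92} and Kummini and Masuti \cite{KM}, we express Hilbert coefficients through the cohomology of $X=\Proj A[\A t]$. Theorem \ref{main-true} comes from the formula
\[
(-1)^de_{d+1}^\A(A)=\sum_{n\geq 1}\ell\bigl(H^1(X,\Oc_X(n))\bigr),
\]
which holds for normal $\A$ when $d\geq 2$ and $e_i^\A(A)=0$ for $3\leq i\leq d$ (Lemma \ref{crucial}). The induction through generic elements is Itoh's, and is also used in \cite{Pu22}. Hypotheses on the vanishing of a whole string of Hilbert coefficients appear earlier in \cite{Pu17} and \cite{SY}.

The paper is arranged as follows. Section two collects known facts. Section three gives the counterexample in dimension three. Section four treats higher dimensions and completes the proofs of Theorems \ref{main-ex} and \ref{main-sharp}. Section five concerns the cohomology of $X$, and section six proves Theorem \ref{main-true}. No result of \cite{Pu22} or \cite{Pu24} is used.

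\section{Preliminaries}

In this section $(A,\m)$ is Cohen-Macaulay of dimension $d\geq 1$ and $\A$ is $\m$-primary. We abbreviate $e_i^\A(A)$ to $e_i$. A power of an ideal with exponent $\leq 0$ means the unit ideal.

\begin{para}\label{hilb}
Let $P(n)$ be the polynomial that equals $\ell(A/\A^n)$ for $n\gg 0$. Expanding $h$ at $t=1$ gives
\[
\sum_{n\geq 0}\ell(A/\A^{n+1})t^n=\sum_{i\geq 0}(-1)^ie_i(1-t)^{i-d-1}.
\]
The terms with $i>d$ form a polynomial, and the terms with $i\leq d$ add up to $\sum_{n\geq 0}P(n+1)t^n$. Thus $P(n)=\sum_{i=0}^d(-1)^ie_i\binom{n+d-i-1}{d-i}$. Evaluating $P$ at $0$, and the polynomial part at $t=1$, we get
\begin{equation}\label{two}
P(0)=(-1)^de_d,\qquad \sum_{n\geq 1}\bigl(P(n)-\ell(A/\A^n)\bigr)=(-1)^de_{d+1}.
\end{equation}
\end{para}

\begin{para}\label{ext}
A \emph{general extension} of $A$ is a ring $A[T_1,\ldots,T_r]_{\m A[T_1,\ldots,T_r]}$ with $r\geq 1$. It is faithfully flat over $A$, is Cohen-Macaulay of dimension $d$, and has infinite residue field. Passing to it preserves $h(t)$ and $\depth\GA$, and commutes with integral closure of ideals \cite[\S 8.4]{SH}. So we may assume the residue field is infinite whenever convenient.
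\end{para}

\begin{para}\label{deg2}
\emph{If $\GA$ is Cohen-Macaulay and $e_3=0$, then $\deg h\leq 2$.} Indeed, $h(t)=\sum h_it^i$ is then the Hilbert series of $\GA$ modulo a linear system of parameters. So all $h_i\geq 0$, and $e_3=\sum_i\binom{i}{3}h_i$.
\end{para}

\begin{para}\label{homog}
If $I$ is a homogeneous ideal in an $\mathbb{N}^c$-graded ring, then $\ov{I}$ is homogeneous \cite[\S 5.2]{SH}. Let $\phi\in\ov{I}$ be homogeneous of degree $\beta$. Taking one homogeneous component of an equation of integral dependence gives
\[
\phi^N+c_1\phi^{N-1}+\cdots+c_N=0\qquad\text{with } c_r\in (I^r)_{r\beta}.
\]
\end{para}

\begin{para}\label{sup}
We refer to \cite[Chapter 1]{RV} for superficial elements. An $\A$-superficial element $u$ is a non-zerodivisor with $(\A^{n+1}:u)=\A^n$ for $n\gg 0$. Put $B=A/(u)$ and $\B=\A B$. Then $e_i^\B(B)=e_i^\A(A)$ for $i\leq d-1$. If the initial form $u^*$ is $\GA$-regular, then $G_\B(B)=\GA/(u^*)$, and $\A$ and $\B$ have the same $h$-polynomial.

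\emph{If $\A$ is normal, then $u^*$ is $\GA$-regular.} For if $au\in\A^{n+1}$, then $a\A^m\subseteq(\A^{n+m+1}:u)=\A^n\A^m$ for $m\gg 0$. The determinant trick gives $a\in\ov{\A^n}=\A^n$.
\end{para}

\begin{para}\label{quoted}
We quote two published theorems.
\begin{enumerate}[\rm (a)]
\item If $\q$ is generated by a regular sequence, then $\q\cap\ov{\q^2}=\q\,\ov{\q}$. This is the Huneke--Itoh theorem, \cite[Theorem 4.7]{Hun} and \cite[Theorem 1]{It88}.
\item Suppose $d\geq 2$ and $\A$ is asymptotically normal. After a general extension there is an $\A$-superficial element $u$ such that $\A/(u)$ is an asymptotically normal ideal of $A/(u)$. See \cite[Theorem 1]{It92} and \cite[Corollary 2]{Ciu}.
\end{enumerate}
\end{para}

The next lemma and its proof are standard; compare \cite[Lemma 7.3]{Pu22}.

\begin{lemma}\label{small}
If $\A$ is integrally closed, $e_3=0$ and $\depth\GA\geq d-1$, then $\GA$ is Cohen-Macaulay.
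\end{lemma}

\begin{proof}
Assume the residue field is infinite. Choose a minimal reduction $\q=(u_1,\ldots,u_d)$ of $\A$ such that $u_1^*,\ldots,u_{d-1}^*$ is $\GA$-regular. Put $B=A/(u_1,\ldots,u_{d-1})$, $\B=\A B$ and $u=u_d$. It suffices to show that $u^*$ is $G_\B(B)$-regular, that is, that $\B^{n+1}\cap uB=u\B^n$ for all $n\geq 1$.

For $n=1$ this follows from $\A^2\cap\q=\q\A$, which holds by \ref{quoted}(a). Put $\sigma_n=\ell(\B^{n+1}/u\B^n)$. Since $\ell(\B^n/u\B^n)=e_0$, we have $\ell(\B^n/\B^{n+1})=e_0-\sigma_n$. Hence $h(t)=e_0+(t-1)\sum_n\sigma_nt^n$ and $e_3=\sum_n\binom{n}{2}\sigma_n$. So $\sigma_n=0$ for $n\geq 2$, which gives the remaining cases.
\end{proof}

\section{The counterexample: dimension three}

\begin{para}\label{setup}
Let $S=k[x,y,z]$ and $\n=(x,y,z)$. With $f,g$ as in Theorem \ref{main-ex}, put
\[
J=(f,g),\qquad I=\n J+\n^6 .
\]
We have $f=z^4\pi(x/z)$ and $g=z^4\pi(y/z)$, where $\pi\in k[T]$ is a separable quartic. Since $(f,g,z)=(x^4,y^4,z)$, the sequence $f,g,z$ is regular. Thus $S/J$ embeds in
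\[
(S/J)_z\cong\bigl(k[T]/(\pi)\otimes_k k[T]/(\pi)\bigr)[z,z^{-1}],
\]
and so it is reduced. Therefore $G_J(S)\cong(S/J)[T_1,T_2]$ is reduced. It follows that \emph{every $J^r$ is integrally closed}, since an element of $\ov{J^r}\setminus J^r$ would have a non-zero nilpotent initial form.

Put $\eta(j)=\dim_k(S/J)_j$. The Hilbert series of $S/J$ is $(1+t+t^2+t^3)^2/(1-t)$, so
\begin{equation}\label{eta}
\eta(5)=15,\qquad \eta(j)=16\quad\text{for } j\geq 6.
\end{equation}
The module $J^p/J^{p+1}$ is free over $S/J$ on $p+1$ generators of degree $4p$. Hence
\begin{equation}\label{Jr}
\dim_k(S/J^r)_j=\sum_{p=0}^{r-1}(p+1)\,\eta(j-4p).
\end{equation}
\end{para}

In this section only the case $b=0$ of the following lemma is needed.

\begin{lemma}\label{powers}
Let $a,b\geq 0$.
\begin{enumerate}[\rm (1)]
\item The ideal $I^a\n^b$ is zero in degrees less than $5a+b$. For $i\geq 0$ it agrees with $J^{a-i}$ in degree $5a+b+i$.
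\item The ideal $I^a\n^b$ is integrally closed.
\item We have
\[
\ell(S/I^a\n^b)=\binom{5a+b+2}{3}+16\binom{a+2}{3}-
\begin{cases}1&\text{if }(a,b)=(1,0),\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expanding the power gives $I^a\n^b=\sum_{i=0}^aJ^{a-i}\n^{a+b+5i}$. The ideal $J^{a-i}$ is generated in degree $4(a-i)$. So the $i$-th summand is the part of $J^{a-i}$ in degrees $\geq 5a+b+i$. Since $J^{a-i}$ increases with $i$, the assertion follows.

(2) Let $\phi$ be a form of degree $5a+b+i$, with $i\in\mathbb{Z}$, that is integral over $I^a\n^b$. Take an equation as in \ref{homog}. Its coefficient $c_r$ lies in $I^{ra}\n^{rb}$ and has degree $5ra+rb+ri$. If $i<0$, then every $c_r$ is zero by (1), so $\phi=0$. If $i\geq 0$, then $c_r\in J^{r(a-i)}$ by (1). Hence $\phi\in\ov{J^{a-i}}=J^{a-i}$, and (1) gives $\phi\in I^a\n^b$.

(3) By (1) and \eqref{Jr},
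\[
\ell(S/I^a\n^b)=\binom{5a+b+2}{3}+\sum_{i=0}^{a-1}\ \sum_{p=0}^{a-i-1}(p+1)\,\eta(5a+b+i-4p).
\]
If $(a,b)=(1,0)$, the double sum is $\eta(5)=16-1$. Otherwise every argument of $\eta$ that occurs is at least $a+b+5i+4\geq 6$. By \eqref{eta} the double sum is then $16\sum_{i=0}^{a-1}\binom{a-i+1}{2}=16\binom{a+2}{3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ex} for $d=3$]
Here $A=S_\n$ and $\A=IA$. Integral closure commutes with localization, so $\A$ is normal by Lemma \ref{powers}(2). By Lemma \ref{powers}(3),
\[
P(n)=\binom{5n+2}{3}+16\binom{n+2}{3}=141\binom{n+2}{3}-100\binom{n+1}{2}+10n .
\]
Thus $(e_0,e_1,e_2,e_3)=(141,100,10,0)$. Moreover $\ell(A/\A^n)=P(n)$ for $n\geq 2$, while $\ell(A/\A)=50=P(1)-1$. Therefore
\begin{align*}
h(t)&=141-100(1-t)+10(1-t)^2-(1-t)^4\\
&=50+84t+4t^2+4t^3-t^4 .
\end{align*}
By \ref{deg2}, $\GA$ is not Cohen-Macaulay. Its depth is at least one by \ref{sup}, and at most one by Lemma \ref{small}.
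\end{proof}

\begin{remark}
Itoh's conjecture is often stated with the conclusion that the normal reduction number is at most two. This form fails as well. Let $k$ be infinite and let $\q$ be a minimal reduction of $\A$, so that $\ov{\q^n}=\A^n$. If $\A^3=\q\A^2$, then \ref{quoted}(a) gives $\q\cap\A^{n+1}=\q\A^n$ for all $n$. By \cite{VV}, $\GA$ would then be Cohen-Macaulay.

The example satisfies $e_2=e_1-e_0+\ell(A/\A)+1$ and $e_3=0$. This is the case that Masuti, Ozeki, Rossi and Truong \cite{MORT} analysed as a test of the conjecture.
\end{remark}

\begin{remark}\label{gap}
We locate the invalid step in \cite{Pu22}, using the numbering of the May 2022 version. Theorem 7.16 there concerns a filtration $\ov{\mathcal{H}}$ on a canonical module and an integer $s\geq 3$. Part (5) says that the $(s-1)$-th Veronese of the Rees module of the shifted filtration $\ov{\mathcal{H}}(1)$ is Cohen-Macaulay. By definition this Veronese is
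\[
\bigoplus_{n\in\mathbb{Z}}\ov{\mathcal{H}}_{n(s-1)+1},
\qquad\text{but the proof of part (6) writes it as}\qquad
\bigoplus_{n\in\mathbb{Z}}\ov{\mathcal{H}}_{(n+1)(s-1)}.
\]
The two sets of indices are different residue classes modulo $s-1$. So the deduction of (6) from (5) is invalid. Part (7) rests on (6), and the proof of \cite[Lemma 7.5]{Pu22}, from which $(*)$ is deduced, rests on (7).
\end{remark}

\section{The counterexample: the general case}

\begin{lemma}\label{variable}
Let $\A$ be a normal $\m$-primary ideal in a Cohen-Macaulay local ring $(A,\m)$. Put $A'=A[w]_{(\m,w)}$ and $\A'=(\A,w)A'$. Then $\A'$ is normal, it has the same $h$-polynomial as $\A$, and $\depth G_{\A'}(A')=\depth\GA+1$.
\end{lemma}

\begin{proof}
In $A[w]$ we have $(\A,w)^n=\bigoplus_{j\geq 0}\A^{n-j}w^j$. Suppose that $\phi w^j$, with $\phi\in A$ and $j<n$, is integral over this ideal. By \ref{homog}, $\phi$ is integral over $\A^{n-j}$, so $\phi\in\A^{n-j}$. Thus $\A'$ is normal. The same formula shows that $G_{\A'}(A')$ is a polynomial ring over $\GA$ in one variable of degree one. This gives the other assertions.
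\end{proof}

Applying Lemma \ref{variable} $d-3$ times completes the proof of Theorem \ref{main-ex}.

\begin{proof}[Proof of Theorem \ref{main-sharp}]
By Lemma \ref{variable} we may assume $j=d+1$. The case $d=3$ is in section three, so let $d=3+c$ with $c\geq 1$. Keep the notation of \ref{setup}, take new variables $s_1,\ldots,s_c$, and put
\[
C=S[\n s_1,\ldots,\n s_c]=\bigoplus_{\beta\in\mathbb{N}^c}\n^{|\beta|}s^\beta,
\qquad \B=(I,\n s_1,\ldots,\n s_c)C .
\]
The ring $C$ is spanned by the monomials whose degree in $x,y,z$ is at least their degree in the $s_i$. So it is a normal affine semigroup ring of dimension $d$, and it is Cohen-Macaulay by Hochster's theorem \cite[6.3.5]{BH}. Let $A$ be its localization at the maximal ideal generated by the non-constant monomials, and put $\A=\B A$. We have
\[
\B^n=\bigoplus_{\beta\in\mathbb{N}^c}I^{n-|\beta|}\n^{|\beta|}s^\beta .
\]
In particular $C/\B=S/I$, so $\A$ is primary to the maximal ideal.

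Suppose $\phi s^\beta\in C$, with $\phi\in S$, is integral over $\B^n$. If $|\beta|\geq n$, it lies in $\B^n$. If $|\beta|<n$, then $\phi$ is integral over $I^{n-|\beta|}\n^{|\beta|}$ by \ref{homog}, so $\phi s^\beta\in\B^n$ by Lemma \ref{powers}(2). Thus $\A$ is normal.

Put $F(a,b)=\binom{5a+b+2}{3}-\binom{b+2}{3}+16\binom{a+2}{3}$. By Lemma \ref{powers}(3), $\ell(\n^b/I^a\n^b)$ equals $F(a,b)$, except that it is one less for $(a,b)=(1,0)$. Hence
\[
\frac{t\,h(t)}{(1-t)^{c+4}}=\sum_{n\geq 0}\ell(C/\B^n)t^n
=-t+\sum_{a,b\geq 0}\binom{b+c-1}{c-1}F(a,b)\,t^{a+b}.
\]
The cubic polynomial $F$ vanishes when $a=0$. It is therefore a linear combination of products $\binom{a}{p}\binom{b}{r}$ with $p\geq 1$, $r\geq 0$ and $p+r\leq 3$. Such a product contributes
\[
\frac{t^p}{(1-t)^{p+1}}\cdot\binom{c+r-1}{r}\frac{t^r}{(1-t)^{c+r}}
\]
to the double sum. So it contributes a constant multiple of $t^{p+r-1}(1-t)^{3-p-r}$ to $h(t)$. It follows that
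\[
h(t)=q(t)-(1-t)^{d+1}\qquad\text{with }\deg q\leq 2 .
\]
Thus $e_i=0$ for all $i\geq 3$ other than $d+1$. By \ref{deg2}, $\GA$ is not Cohen-Macaulay.
\end{proof}

\section{On the cohomology of the blow-up}

In this section $(A,\m)$ is Cohen-Macaulay of dimension $d\geq 2$ with infinite residue field, and $\A$ is an asymptotically normal $\m$-primary ideal. The results are known; see \cite{It88}, \cite{It92} and \cite{KM}. We include the short proofs. Put $X=\Proj A[\A t]$ and
\[
H^i_A(n)=H^i(X,\Oc_X(n))\qquad\text{for } n\geq 0 .
\]
These modules commute with general extensions, by flat base change.

\begin{para}\label{cech}
Fix a minimal reduction $(u_1,\ldots,u_d)$ of $\A$. The $d$ affine open sets $D_+(u_it)$ cover $X$, so $H^i_A(n)=0$ for $i\geq d$. Let $i\geq 1$. Then $H^i_A(n)$ has finite length, because $X\to\operatorname{Spec}A$ is projective and is an isomorphism away from $\m$. It is zero for $n\gg 0$ by Serre vanishing.

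As $\depth A\geq 2$, we have $\bigcap_iA_{u_i}=A$. So $H^0_A(n)$ consists of those $a\in A$ with $au_i^m\in\A^{n+m}$ for all $i$ and all $m\gg 0$. This condition is equivalent to $a\A^m\subseteq\A^{n+m}$ for $m\gg 0$, and so it implies $a\in\ov{\A^n}$. Conversely $\ov{\A^n}\A^m\subseteq\ov{\A^{n+m}}=\A^{n+m}$ for $m\gg 0$. Hence
\begin{equation}\label{H0}
H^0_A(n)=\ov{\A^n}.
\end{equation}
\end{para}

\begin{para}
For all $n\geq 0$ we have the Grothendieck--Serre formula
\begin{equation}\label{GS}
P(n)=\ell(A/\ov{\A^n})+\sum_{i\geq 1}(-1)^{i-1}\ell(H^i_A(n)).
\end{equation}
To see this, call the right side $\Phi(n)$ and put $E=\Proj\GA$. The exact sequence $0\to\Oc_X(n+1)\to\Oc_X(n)\to\Oc_E(n)\to 0$ and \eqref{H0} give $\Phi(n+1)-\Phi(n)=\chi(\Oc_E(n))$, which is a polynomial in $n$. So $\Phi$ is a polynomial function on $n\geq 0$. It agrees with $P$ for large $n$, hence for all $n\geq 0$.
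\end{para}

\begin{lemma}[Itoh]\label{H1}
If $d\geq 3$, then $H^1_A(0)=0$.
\end{lemma}

\begin{proof}
A \v{C}ech $1$-cocycle of $\Oc_X$ has entries $a_{ij}/(u_iu_j)^m$ with $a_{ij}\in\A^{2m}$, and we may enlarge $m$ freely. Since $H^2_\m(A)=0$, it becomes a coboundary on $\operatorname{Spec}A\setminus\{\m\}$. So for large $m$ there are $b_1,\ldots,b_d\in A$ with
\[
a_{ij}=u_i^mb_j-u_j^mb_i .
\]
Put $\q=(u_1^m,\ldots,u_d^m)$. For large $m$ we have $\ov{\q}=\A^m$. By \ref{quoted}(a), $a_{ij}\in\q\cap\ov{\q^2}=\q\A^m$. Now $\q/\q\A^m$ is free over $A/\A^m$ on the classes of the $u_i^m$. So every $b_i$ lies in $\A^m$. Thus $b_i/u_i^m$ is a section of $\Oc_X$ over $D_+(u_it)$, and the cocycle is a coboundary on $X$.
\end{proof}

\begin{para}\label{section}
Let $d\geq 3$. After a general extension choose $u$ as in \ref{quoted}(b). Put $B=A/(u)$, $\B=\A B$ and $Y=\Proj B[\B t]\subseteq X$. For $n\gg 0$ the sequence $0\to\A^n\xrightarrow{u}\A^{n+1}\to\B^{n+1}\to 0$ is exact. So $0\to\Oc_X\to\Oc_X(1)\to\Oc_Y(1)\to 0$ is exact. Twisting by $n\geq 0$ gives a long exact sequence
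\begin{equation}\label{les}
\cdots\to H^i_A(n)\to H^i_A(n+1)\to H^i_B(n+1)\to H^{i+1}_A(n)\to\cdots .
\end{equation}
\end{para}

\section{Proof of the corrected theorem}

For $d=3$, part (1) of the next lemma is essentially \cite[Lemma 4.2]{KM}.

\begin{lemma}\label{crucial}
Keep the hypotheses of section five, and assume $e_i=0$ for $3\leq i\leq d$.
\begin{enumerate}[\rm (1)]
\item $H^i_A(n)=0$ for all $i\geq 2$ and $n\geq 0$.
\item If $\A$ is normal, then $(-1)^de_{d+1}=\sum_{n\geq 1}\ell(H^1_A(n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $d$. The case $d=2$ is contained in \ref{cech}. Let $d\geq 3$ and take $B,\B$ as in \ref{section}. By \ref{sup} we have $e_i^\B(B)=0$ for $3\leq i\leq d-1$. So $H^i_B(n)=0$ for $i\geq 2$ and $n\geq 0$. By \eqref{les}, for every $n\geq 0$ the map
\[
H^i_A(n)\longrightarrow H^i_A(n+1)
\]
is injective if $i\geq 3$ and surjective if $i=2$.

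The injectivity and Serre vanishing give $H^i_A(n)=0$ for $i\geq 3$ and $n\geq 0$. Now \eqref{two}, \eqref{GS} and Lemma \ref{H1} give
\[
0=(-1)^de_d=P(0)=-\ell(H^2_A(0)).
\]
The surjectivity then gives $H^2_A(n)=0$ for all $n\geq 0$.

(2) By (1) and \eqref{GS} we have $P(n)-\ell(A/\A^n)=\ell(H^1_A(n))$. Sum over $n\geq 1$ and apply \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-true}]
We may assume the residue field is infinite. If $\GA$ is Cohen-Macaulay, then $\deg h\leq 2$ by \ref{deg2}, so $e_i=0$ for all $i\geq 3$.

For the converse we use induction on $d$. By \ref{sup} we have $\depth\GA\geq 1$, so Lemma \ref{small} settles the case $d\leq 2$. Let $d\geq 3$ and take $u,B,\B$ as in \ref{section}. Since $e_3=\cdots=e_{d+1}=0$, Lemmas \ref{H1} and \ref{crucial}(2) give $H^1_A(n)=0$ for all $n\geq 0$. By \eqref{les} and \eqref{H0}, the natural map
\[
\A^{n+1}=H^0_A(n+1)\longrightarrow H^0_B(n+1)=\ov{\B^{n+1}}
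\]
is surjective for all $n\geq 0$. Its image is $\B^{n+1}$, so $\B$ is normal.

By \ref{sup}, $u^*$ is $\GA$-regular and $\B$ has the same $h$-polynomial as $\A$. By induction $G_\B(B)=\GA/(u^*)$ is Cohen-Macaulay. Hence so is $\GA$.
\end{proof}

\end{document}
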